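\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Pf}{{\mathfrak P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{SHEETS OF SYMPLECTIC SINGULARITIES}
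\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theory of sheets from semisimple Lie algebras to the universal Poisson deformation of an arbitrary conical symplectic variety. Symplectic leaves take the place of adjoint orbits.

We prove a Jordan decomposition: every fiber of the deformation is homeomorphic to a crepant partial resolution, leaf by leaf and with the same singularities. We deduce that the sheets are classified by rigid leaves, that their normalizations are smooth, and that their normalized closures are flat families of symplectic varieties. Every sheet has a geometric quotient, and over Namikawa's Cartan space this quotient is a vector space. Katsylo's theorem is the case of the nilpotent cone.
\end{abstract}

\section*{Introduction}

Let $V$ be a complex Poisson variety. One would like to know when its symplectic leaves of a given dimension are the points of a variety, and how their closures deform. The model is a semisimple Lie algebra $\g$, whose leaves are the adjoint orbits. The irreducible components of the loci of constant orbit dimension are the sheets of $\g$. Borho and Kraft (\cite{BK}, \cite{Bo}) classified them by means of the induction of Lusztig and Spaltenstein (\cite{LS}), Katsylo (\cite{Kat}) gave each of them a geometric quotient, and Broer (\cite{Bro}) studied the normalizations of their closures. For $\mathfrak{sl}(n)$, Jansou and Ressayre (\cite{JR}) proved that the quotient is an affine space, over which the orbit closures form a flat family, universal for invariant deformations.

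The adjoint quotient of $\g$ is the universal Poisson deformation of the nilpotent cone (\cite{LNS}). Namikawa has constructed such a deformation for every conical symplectic variety $X$. This class contains the symplectic quotient singularities, the affine quiver varieties and the nilpotent Slodowy slices; by \cite{XZ}, every symplectic singularity is formally conical. After a finite base change the deformation becomes a flat morphism
$$\mu:\Xc\longrightarrow\Pf$$
to a vector space, the analogue of a Cartan subalgebra. This space carries a finite group $W$ and an arrangement of hyperplanes, whose intersections we call \textit{flats}. Our purpose is to establish the theory of sheets for $\Xc$, with no assumption on $X$. In this generality no group acts transitively on the leaves, and there are no Levi or parabolic subalgebras.

In Section~\ref{sec:flat} we find a substitute for the Jordan decomposition. To each rational point $\theta$ of $\Pf$ we attach a crepant partial resolution $X^\theta$ of $X$. We prove that if $\lambda$ and $\theta$ lie on the same hyperplanes, there is a homeomorphism
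$$\mu^{-1}(\lambda)\simeq X^\theta$$
which sends leaves to leaves and preserves the analytic type of every point (Theorem~\ref{jordan}). So the leaves of $\mu^{-1}(\lambda)$, their topology, their closure order and the singularities along them depend only on the smallest flat containing $\lambda$. In particular, the singularities found in the Poisson deformations of $X$ are exactly those found in its projective crepant partial resolutions.

In Section~\ref{sec:sheet} we study an arbitrary sheet $S$ of $\Xc$ (Theorem~\ref{main}). We show that $\mu(S)$ is a flat $F$, and that $S$ contains exactly one leaf over each point of $F$. The morphism
$$\mu:S\longrightarrow F$$
is a geometric quotient. The normalization of $S$ is smooth over $F$, and that of $\overline S$ is a flat family of symplectic varieties. The sheets correspond bijectively to the rigid leaves of the varieties $X^\theta$, one $\theta$ being chosen for each flat. Finally, every union of sheets of the same rank has an affine geometric quotient. Hence so does every sheet of the universal deformation $\Xc/W$, which for the nilpotent cone is Katsylo's theorem.

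The closest earlier results are Namikawa's. He proved that $X$ has a Poisson smoothing if and only if it has a projective symplectic resolution, and that the deformation of a $\Q$-factorial terminalization is locally trivial (\cite{N2}, \cite{N3}). This concerns the largest flat $F=\Pf$. Wu (\cite{Wu}) determined the fibers having a leaf of codimension two, and San Miguel Malaney (\cite{Mal}) described the deformation functors of partial resolutions. The irreducibility of the asymptotic cone of a leaf is the subject of \cite{Mar}. Our method starts from Kaledin's twistor deformations (\cite{K2}) and from their use in \cite[Lemmas 2 and 3]{N4}. We apply this idea to all line bundles at once, on the Cox ring of the deformation, and vary the quotient as in \cite{HK}. For the nilpotent cone, a description of partial resolutions by torus quotients is given in \cite{BG}.

Another motivation comes from the Calogero--Moser spaces. They are the fibers of $\mu$ when $X$ is the quotient of a symplectic vector space by a finite group (\cite{Bel}). Our results reduce the description of their leaves to one parameter in each flat, and show that the parameters admitting a zero-dimensional leaf form a union of flats.

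\section{Poisson sheets}

The ground field is $\C$, and varieties are irreducible. A \textit{symplectic variety} is a normal variety whose smooth locus carries a symplectic form $\omega$ which extends to a regular form on a resolution. It has rational singularities and trivial canonical sheaf (\cite{Be}). Its functions have a Poisson bracket. We write $H_g=\{g,\cdot\}$, with the convention $\iota(H_g)\omega=dg$. A vector field is \textit{Poisson} if it is a derivation of the bracket.

We will use Kaledin's results (\cite[Theorems 2.3 and 2.5]{K1}). A symplectic variety has finitely many symplectic leaves, which are smooth locally closed subvarieties. Its closed irreducible Poisson subvarieties are the closures of the leaves, and \textit{their normalizations are symplectic varieties}.

If $V$ is a Poisson variety, $V^{(d)}$ is the reduced locally closed subset where the bracket has rank $2d$. When $V$ is a symplectic variety, the connected components of $V^{(d)}$ are its leaves of dimension $2d$.

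\medskip

From now on $X$ is a \textit{conical} symplectic variety: it is affine, $\C[X]$ is graded by nonnegative weights with $\C[X]_0=\C$, and $\omega$ has weight $l>0$. Let $Y\to X$ be a projective $\Q$-factorial terminalization, and $U$ the smooth locus of $Y$. The group $\Gm$ acts on $Y$, the complement of $U$ has codimension at least $4$, and $H^1(U,\Oc)=H^2(U,\Oc)=0$ (\cite[\S2.1]{Lo}). We put
$$\Pf:=H^2(U,\C)=\mathbb H^2(U,\Omega_U^{\geq1}).$$
Here are the facts we take from Namikawa's theory (\cite{N2}, \cite{N3}, \cite[Main Theorem and Remark 10]{N4}; see also \cite[\S2]{Lo}, and \cite[\S\S4--5]{LMM} for (D4)).

\begin{itemize}
\item[(D1)] There are $\Gm$-equivariant morphisms $\Yc\stackrel{\pi}{\to}\Xc\stackrel{\mu}{\to}\Pf$, where $\Yc$ and $\Xc$ are flat Poisson schemes over $\Pf$ with central fibers $Y$ and $X$. The scheme $\Xc$ is affine and positively graded, linear forms on $\Pf$ have weight $l$, and the bracket has weight $-l$. The morphism $\pi$ is Poisson, projective, and birational on each fiber. The Kodaira--Spencer map of $\Yc$ at $0$ is the identity of $\Pf$.
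\item[(D2)] A finite group $W$ acts linearly on $\Pf$, and $\Xc$ is the pullback of the universal Poisson deformation $\Xc/W\to\Pf/W$ of $X$.
\item[(D3)] The set of $\lambda\in\Pf$ such that $\pi_\lambda:Y_\lambda\to X_\lambda$ is not an isomorphism is a finite union of rational hyperplanes.
\item[(D4)] The first Chern class on $U$ gives an isomorphism $\Pic(\Yc)\otimes\C\to\Pf$.
\end{itemize}

An index $\lambda$ denotes the fiber over $\lambda$, and an index $F$ the preimage of a subset $F$ of $\Pf$. All projections to $\Pf$ are written $\mu$. After rescaling $\Pf$, we may represent the Chern class of a line bundle with local generators $s_a$ by the cocycle $d\log(s_a/s_b)$.

A $\Gm$-stable open subset of $\Xc$ or $\Yc$ containing the central fiber is the whole space. Hence $\Xc$, $\Yc$ and their fibers are varieties with rational Gorenstein singularities (\cite{E}), and the fibers are symplectic varieties (\cite[Theorem 6]{N1}). Likewise, if $\Uc$ is the smooth locus of $\Yc\to\Pf$, its complement has codimension at least $4$ in each fiber, and $\Uc$ carries a relative symplectic form, again written $\omega$. So $K_\Yc$ is trivial, and $H^1(\Uc,\Oc)=H^1(\Yc,\Oc)=0$.

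\medskip

A \textit{flat} is an intersection of hyperplanes of (D3); the space $\Pf$ is one. If $F$ is a flat, $F^\circ$ is the complement in $F$ of the smaller flats. A \textit{sheet} of rank $2d$ of $\Xc$ is an irreducible component of $\Xc^{(d)}$, and similarly for $\Xc/W$. A \textit{Jordan class} of rank $2d$ over $F$ is a connected component of $\Xc^{(d)}\cap\mu^{-1}(F^\circ)$.

Let $\Sigma$ be a reduced locally closed union of leaves. A \textit{geometric quotient} of $\Sigma$ is an open surjective morphism $q:\Sigma\to Q$ whose fibers are, as sets, the leaves, and such that $\Oc_Q$ is the subsheaf of $q_*\Oc_\Sigma$ of functions constant on leaves.

If $X$ is the nilpotent cone of $\g$, then $\Pf$ is a Cartan subalgebra $\h$, and $\Xc=\g\times_{\h/W}\h$. The flats are the centers of the Levi subalgebras containing $\h$. The sheets of $\Xc/W=\g$ and their geometric quotients are the usual ones.

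\medskip

We end with three tools. The first is due to Seidenberg (\cite{Se}), and we use it freely. If a derivation of a finitely generated $\C$-algebra preserves an ideal, it preserves the minimal primes of that ideal. A vector field on a variety lifts to the normalization. The second is classical (see \cite[\S2.12]{Fi}).

\begin{lem}\label{product}
Let $g=(g_1,\dots,g_k):(V,v)\to(\C^k,0)$ be a morphism of analytic germs, and $\xi_1,\dots,\xi_k$ vector fields such that $\xi_i(g_j)=\delta_{ij}$. The composite of their flows is an isomorphism $(g^{-1}(0),v)\times(\C^k,0)\to(V,v)$ over $\C^k$. If $V$ is a Poisson space over $\C^k$ and the $\xi_i$ are Poisson, it respects the brackets of the fibers.
\end{lem}

\begin{lem}\label{contraction}
Let $p:\Vc\to Z$ be a projective morphism of varieties over a vector space $F$, with $p_*\Oc_\Vc=\Oc_Z$. Suppose that $\Vc$ is flat over $F$, and that each fiber $\Vc_\lambda$ is a symplectic variety on which $p$ is generically finite. Then $Z$ is flat over $F$, each schematic fiber $Z_\lambda$ is a symplectic variety, and $\Vc_\lambda\to Z_\lambda$ is birational.
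\end{lem}

\begin{proof}
The variety $\Vc_\lambda$ has rational singularities and trivial canonical sheaf. So the Grauert--Riemenschneider theorem gives $R^ip_*\Oc_{\Vc_\lambda}=0$ for $i>0$. By flatness,
$$Rp_*\Oc_{\Vc_\lambda}=Rp_*\Oc_\Vc\otimes^L_{\C[F]}\C_\lambda .$$
Nakayama's lemma, applied to the highest nonzero $R^ip_*\Oc_\Vc$, shows that $Rp_*\Oc_\Vc=\Oc_Z$. The same formula then shows that $Z$ is flat and that $\Oc_{Z_\lambda}=p_*\Oc_{\Vc_\lambda}$. Thus $Z_\lambda$ is a normal variety, and $\Vc_\lambda\to Z_\lambda$ is an isomorphism outside a subset of $Z_\lambda$ of codimension at least $2$. The form of $\Vc_\lambda$ therefore gives a symplectic form on the smooth locus of $Z_\lambda$, and it extends to a resolution of $\Vc_\lambda$.
\end{proof}

\section{Case of a flat}\label{sec:flat}

In this section, we prove that the family $\Xc_{F^\circ}$ extends to a topologically trivial family over the whole flat $F$, whose central fiber is a partial resolution of $X$.

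By (D4), we can choose line bundles $L_1,\dots,L_r$ on $\Yc$ whose classes form a basis of $\Pf$. As $\Yc$ is normal, they admit $\Gm$-linearizations, which we fix. Let $z_1,\dots,z_r$ be the dual coordinates, $\Lambda$ the lattice spanned by the basis, and $\Pf_\Q=\Lambda\otimes\Q$. For $\chi\in\Lambda$ we put $L_\chi=\bigotimes L_i^{z_i(\chi)}$. Some $L_\chi$ is $\pi$-ample. A vector field $\xi$ \textit{lifts} a vector $\chi\in\Pf$ if $\xi(z_i)=z_i(\chi)$ for all $i$.

\subsection{Vector fields attached to line bundles}

For a linear subspace $\q$ of $\Pf$, consider the graded vector space
$$N(\q):=\mathbb H^2\big(\Uc_\q,\Omega^{\geq1}_{\Uc_\q/\q}\big).$$

\begin{lem}\label{weight}
The restriction $N(\Pf)\to N(0)$ is injective in weight $0$.
\end{lem}

\begin{proof}
Let $j$ be the inclusion of $\Uc_\q$ in $\Yc_\q$. Its complement has codimension at least $3$. So $j_*\mathcal E$ and $R^1j_*\mathcal E$ are coherent for any vector bundle $\mathcal E$ on $\Uc_\q$, by the finiteness theorem \cite[VIII.2.3]{G}. Since $\pi$ is proper, $H^0(\Omega^2_{\Uc_\q/\q})$ and $H^1(\Omega^1_{\Uc_\q/\q})$ are finite $\C[\Xc]$-modules. Hence the weights of $N(\q)$ are bounded below.

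If $\q'$ is a hyperplane of $\q$ with equation $z$, we have exact sequences
$$N(\q)_{k-l}\stackrel{z}{\longrightarrow}N(\q)_k\longrightarrow N(\q')_k .$$
The space $N(0)=H^2(U,\C)$ has weight $0$. By induction on $\dim\q$, looking at the lowest weight, we see that $N(\q)$ has no negative weight. So each map $N(\q)_0\to N(\q')_0$ is injective.
\end{proof}

\begin{prop}\label{xi}
One can attach to each nonzero rational section $s$ of each $L_\chi$ a rational Poisson vector field $\xi_s$ on $\Yc$ lifting $\chi$, in such a way that:
\begin{itemize}
\item $\xi_{ss'}=\xi_s+\xi_{s'}$, and $\xi_u=u^{-1}H_u$ for a rational function $u$;
\item $\xi_s$ is regular at the points of $\Uc$ where $s$ generates $L_\chi$.
\end{itemize}
\end{prop}

\begin{proof}
Cover $\Uc$ by $\Gm$-stable affine open sets $V_a$ on which each $L_i$ has a homogeneous generator $s_{ia}$. Lift $\partial/\partial z_i$ to a vector field $v_{ia}$ of weight $-l$ on $V_a$. Write $\operatorname{Lie}$ for the Lie derivative on relative forms. The pairs
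$$\big(\iota(v_{ia}-v_{ib})\omega,\ \operatorname{Lie}_{v_{ia}}\omega\big)
\quad\mbox{and}\quad\big(d\log(s_{ia}/s_{ib}),\ 0\big)$$
are \v Cech cocycles, which define two classes of weight $0$ in $N(\Pf)$. On $U$, the first is the Kodaira--Spencer class of $\partial/\partial z_i$, and the second is the class of $L_i$. They agree by (D1). By Lemma~\ref{weight}, the two cocycles differ by a coboundary $(\gamma_a-\gamma_b,d\gamma_a)$. Write $\gamma_a=\iota(w_a)\omega$ with $w_a$ vertical, and replace $v_{ia}$ by $v_{ia}-w_a$. Now $v_{ia}$ is Poisson, and
$$v_{ia}-v_{ib}=u^{-1}H_u\quad\mbox{for}\quad u=s_{ia}/s_{ib}.$$
For $s=u\prod_i s_{ia}^{n_i}$, put $\xi_s=u^{-1}H_u+\sum_i n_iv_{ia}$. This does not depend on $a$, and has the required properties.
\end{proof}

The next statement is the period argument of \cite[Lemma 2]{N4}, for possibly singular $Y$.

\begin{cor}\label{degree}
If $C$ is a complete curve in $Y_\lambda$, then $\sum_i z_i(\lambda)\deg(L_i|_C)=0$.
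\end{cor}

\begin{proof}
Take local generators $s_{ia}$ of the $L_i$ on an open cover $(V_a)$ of $\Yc$. Let $\varepsilon$ be the Euler vector field. On $V_a\cap\Uc$, the field $l^{-1}\varepsilon-\sum_i z_i\xi_{s_{ia}}$ is regular and vertical. Its contraction with $\omega$ gives a $1$-form $\beta_a$ on the smooth locus of $V_a\cap Y_\lambda$, and
$$\beta_b-\beta_a=\sum_i z_i(\lambda)\,d\log(s_{ia}/s_{ib}).$$
The singular locus of $Y_\lambda$ has codimension at least $4$, so $1$-forms extend to a projective resolution $\widetilde Y_\lambda$ (\cite{Fl}). Hence $\sum z_i(\lambda)c_1(L_i)$ vanishes in $H^1(\widetilde Y_\lambda,\Omega^1)$. We pull this relation back to a smooth projective curve which maps to $\widetilde Y_\lambda$ and dominates $C$.
\end{proof}

\subsection{Orbit cones}

Let $T$ be the torus with character group $\Lambda$, and $\widehat\Yc\to\Yc$ the $T$-torsor defined by the $L_i$. Its ring of functions is the normal domain
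$$R=\bigoplus_{\chi\in\Lambda}R_\chi,\qquad R_\chi=H^0(\Yc,L_\chi)=H^0(\Uc,L_\chi).$$
We have $R_0=\C[\Xc]$, and each $R_\chi$ has rank one over $R_0$. The group $\Gm$ gives a second grading.

After replacing the $L_i$ by powers, we may assume that \textit{$R$ is finitely generated}. Indeed, $\Yc$ has canonical singularities, $K_\Yc$ is trivial, and $\pi$ is birational. So small rational multiples of the divisors of the $L_i^{\pm1}$ are $\Q$-linearly equivalent to divisors $K_\Yc+A+B_i^\pm$, with $A$ ample, $A$ and $B_i^\pm$ effective, and $(\Yc,A+B_i^\pm)$ klt. The multigraded section ring of such divisors is finitely generated (\cite[Corollary 1.1.9]{BCHM}).

\begin{lem}\label{bracket}
There is a $T$-invariant skew biderivation $\{\cdot,\cdot\}$ of $R$ such that $\{f,u\}=f\,\xi_f(u)$ for all nonzero $f\in R_\chi$ and all $u\in\C(\Xc)$.
\end{lem}

\begin{proof}
Keep the notation of the proof of Proposition~\ref{xi}. Over $V_a$ the torsor is $V_a\times T$, with coordinates $s_{ia}$ on $T$. The sum of the Poisson bivector of $V_a$ and of $\sum_i (s_{ia}\partial/\partial s_{ia})\wedge v_{ia}$ satisfies the formula, for all rational sections $f$. Two $T$-invariant bivectors with this property differ by a section of $\bigwedge^2\operatorname{Lie}(T)\otimes\Oc_\Uc$. As $H^1(\Uc,\Oc)=0$, the local solutions can be corrected so as to glue over $\Uc$.
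\end{proof}

On $\C(\Xc)$ this biderivation is the Poisson bracket. We will not need the Jacobi identity on $R$.

Let $M=\Spec R$. The \textit{orbit cone} $\sigma(m)\subseteq\Pf_\Q$ of a point $m\in M$ is generated by the $\chi$ such that $R_\chi$ does not vanish at $m$. Let $F(m)$ be its complex span. There are finitely many orbit cones, and they are polyhedral. The faces of $\sigma(m)$ are the orbit cones of the points of $\overline{T\cdot m}$.

For $x\in\Xc$, let $m_x$ be a point of the closed orbit over $x$, and put $F_x=F(m_x)$. If $m$ lies over $x$, then $\sigma(m_x)$ is the largest linear subspace of $\sigma(m)$.

\begin{lem}\label{Fx}
The space $F_x$ consists of the classes of degree zero on all curves of $\pi^{-1}(x)$. In particular it contains $\mu(x)$, and it equals $\Pf$ if $\pi^{-1}(x)$ is a point.
\end{lem}

\begin{proof}
Both spaces are rational, so let $\chi\in\Lambda$. If $\chi\in F_x$, there are $k>0$, $f\in R_{k\chi}$ and $f'\in R_{-k\chi}$ with $(ff')(x)\neq0$. Then $f$ trivializes $L_{k\chi}$ along $\pi^{-1}(x)$.

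Conversely, suppose that $\chi$ has degree zero on the curves of $\pi^{-1}(x)$. Let $m\in M$ be the image of a point of $\widehat\Yc$ over $x$, and let $\alpha\in\Lambda$ be ample. For each integer $k$, the bundle $L_{\alpha+k\chi}$ is ample on $\pi^{-1}(x)$, hence over a neighborhood of $x$. As $\Xc$ is affine, a power of it is generated along $\pi^{-1}(x)$ by its global sections. Thus $\alpha+k\chi\in\sigma(m)$ for all $k$. So $\pm\chi\in\sigma(m)$, and $\chi\in F_x$.

Finally, $\mu(x)\in F_x$ by Corollary~\ref{degree}.
\end{proof}

\begin{prop}\label{flats}
For every $m\in M$, the space $F(m)$ is a flat containing $\mu(m)$.
\end{prop}

\begin{proof}
If $m$ lies over $x$, then $\mu(m)\in F_x\subseteq F(m)$.

Put $F=F(m)$. Let us first show that \textit{for general $\lambda\in F$ there is $x\in X_\lambda$ with $F_x=F$}. The ideal generated by the $R_\chi$ with $\chi\notin F$ defines the set of points $m'$ such that $F(m')\subseteq F$. Let $M'$ be an irreducible component of this set containing $m$. We have $\mu(M')\subseteq F$.

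Let $f\in R_\chi$ with $f(m)\neq0$. Then $\chi\in F$, so the derivation $\{f,\cdot\}$ preserves the ideal above, and therefore that of $M'$. If $P\in\C[\Pf]$ vanishes on $M'$, so does $\{f,P\}=f\,\partial_\chi P$, and hence $\partial_\chi P$. These $\chi$ span $F$. So the closure of $\mu(M')$ is stable under translation by $F$, and equals $F$. Now take $m'\in M'$ such that $\mu(m')$ avoids the finitely many spans of orbit cones strictly contained in $F$. Its image $x$ satisfies $\mu(m')\in F_x\subseteq F$, whence $F_x=F$.

If $F$ is a hyperplane, this and Lemma~\ref{Fx} show that $\pi_\lambda$ is not an isomorphism for general $\lambda\in F$. So $F$ is one of the hyperplanes of (D3).

In general, write $F=F_x$, and let $m'$ be the image of a point of $\widehat\Yc$ over $x$. The cone $\sigma(m')$ contains the ample classes, so it has nonempty interior. Its largest linear subspace is thus the intersection of the hyperplanes spanned by its facets. These facets are orbit cones, and the previous case shows that $F$ is a flat.
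\end{proof}

\subsection{A construction of the partial resolutions}

For $\theta\in\Pf_\Q$, we put
$$\Xc^\theta:=\Proj\bigoplus_{k\geq0,\ k\theta\in\Lambda}R_{k\theta}.$$
This is the good quotient by $T$ of the open set $\{m\mid\theta\in\sigma(m)\}$. It is a normal variety with an action of $\Gm$, projective and birational over $\Xc^0=\Xc$. Its charts are the $\Spec R[h^{-1}]_0$, for $h\in R_{k\theta}$ and $k>0$. By Lemma~\ref{bracket}, the Poisson bracket is regular on it. We write $X^\theta_\lambda$ for its fibers, and $X^\theta=X^\theta_0$.

The \textit{type} of a pair $(\theta,\lambda)\in\Pf_\Q\times\Pf$ is the smallest flat containing $\theta$ and $\lambda$.

\begin{prop}\label{lift}
Let $(\theta,\lambda)$ be of type $F$, and $x\in X^\theta_\lambda$. On some $\Gm$-stable affine neighborhood of $x$ in $\Xc^\theta$, every vector of $F$ lifts to a Poisson vector field of weight $-l$.
\end{prop}

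\begin{proof}
Choose $m$ over $x$. Passing to a point of $\overline{T\cdot m}$, we may assume that $\theta$ lies in the relative interior of $\sigma(m)$. By Proposition~\ref{flats}, $F(m)$ contains $F$.

Take generators of $R$ homogeneous for $T\times\Gm$, and let $f_1,\dots,f_n$ be those not vanishing at $m$. Their $T$-weights generate $\sigma(m)$. So some product $h$ of positive powers of all the $f_j$ lies in $R_{k\theta}$, with $k>0$. The chart $\Spec R[h^{-1}]_0$ contains $x$, and the fields $\xi_{f_j}=f_j^{-1}\{f_j,\cdot\}$ are regular on it. Their linear combinations lift all vectors of $F(m)$. The component of weight $-l$ of a Poisson lift is again a Poisson lift.
\end{proof}

In the sequel, $\theta'$ is said to be \textit{close} to $\theta$ if it satisfies the two conditions below, which hold in a neighborhood of $\theta$:
\begin{itemize}
\item an orbit cone containing $\theta'$ contains $\theta$;
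\item an orbit cone containing $\theta$ in its relative interior, and $\theta'$ in its span, contains $\theta'$.
\end{itemize}
The first condition gives a projective birational Poisson morphism $\Xc^{\theta'}\to\Xc^\theta$.

\begin{lem}\label{near}
Let $(\theta,\lambda)$ be of type $F$. If $\theta'\in F$ is close to $\theta$, then $X^{\theta'}_\lambda\to X^\theta_\lambda$ is an isomorphism. Moreover, for any rational $\theta'\in F$, the morphism $\Xc^{\theta'}\to\Xc$ is an isomorphism over $F^\circ$.
\end{lem}

\begin{proof}
Let $m\in\mu^{-1}(\lambda)$ with $\theta\in\sigma(m)$. Consider the face of $\sigma(m)$ containing $\theta$ in its relative interior. By Proposition~\ref{flats} its span contains $F$, so this face contains $\theta'$. Thus the two fibers are quotients of the same open subscheme of $\mu^{-1}(\lambda)$. Similarly, if $\mu(m)\in F^\circ$, the largest linear subspace of $\sigma(m)$ contains all rational points of $F$. This gives the second assertion.
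\end{proof}

\begin{prop}\label{partial}
The variety $\Xc^\theta$ is flat over $\Pf$. Each $X^\theta_\lambda$ is a symplectic variety, and $X^\theta_\lambda\to X_\lambda$ is birational and crepant.
\end{prop}

\begin{proof}
Assume first that $\theta\in\Pf^\circ$. By Proposition~\ref{lift} and Lemma~\ref{product}, $\Xc^\theta$ is locally a product over $\Pf$. So it is flat, with normal fibers of dimension $\dim X$. The fibers of $\Xc^\theta\to\Xc$ are connected, by Zariski's main theorem. Hence $X^\theta_\lambda$ is irreducible, and birational over $X_\lambda$. The form of $X_\lambda$ is regular on a resolution of $X^\theta_\lambda$. On the smooth locus of $X^\theta_\lambda$ it is inverse to the Poisson bivector, which is regular, so it is nondegenerate.

In general, take $\theta'\in\Pf^\circ$ close to $\theta$, and apply Lemma~\ref{contraction} to $\Xc^{\theta'}\to\Xc^\theta$.
\end{proof}

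\subsection{Conclusion}

Let us call \textit{equivalence} between two symplectic varieties a homeomorphism, for the classical topology, which maps leaves diffeomorphically onto leaves, and such that the analytic Poisson germs at corresponding points are isomorphic. In the following proof, the use of $\Gm$ to make up for the lack of properness goes back to Slodowy (\cite{Sl}).

\begin{prop}\label{trivial}
Let $F$ be a flat, $\theta$ a rational point of $F^\circ$, and $\Vc=\Xc^\theta_F$. Each $\Vc^{(d)}$ is smooth over $F$. There is a homeomorphism $X^\theta\times F\to\Vc$ over $F$ which is an equivalence on every fiber.
\end{prop}

\begin{proof}
All pairs $(\theta,\lambda)$ with $\lambda\in F$ have type $F$. The fields of Proposition~\ref{lift} are tangent to $\Vc$. So $\Vc$ is locally a product over $F$ as a Poisson space, and $\Vc^{(d)}$ is smooth over $F$. Hamiltonian flows are locally transitive on leaves. Hence the isomorphism class of the Poisson germ $(\Vc_{\mu(v)},v)$ is locally constant for $v\in\Vc^{(d)}$.

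Let $g_j$ be generators of $\C[\Xc]$, of weights $d_j>0$, and $N$ a common multiple of the $d_j$. The function $\rho=\sum|g_j|^{2N/d_j}$ is $C^\infty$ and proper on $\Vc$, and has degree $2N$ under $\R_{>0}\subset\Gm$. Cover $\Vc$ by finitely many of the charts $V_a$ of Proposition~\ref{lift}. They are $\Gm$-stable, so there is a subordinate $C^\infty$ partition of unity $(\varphi_a)$ which, in the region $\rho\geq1$, is constant along the orbits of $\R_{>0}$.

Let $e\in F$, and let $\xi_a$ be a Poisson lift of $e$ of weight $-l$ on $V_a$. The real vector field
$$\zeta_e=\sum_a\varphi_a(\xi_a+\overline{\xi_a})$$
lifts the translation field $e$. It has a local flow on $\Vc$, which preserves every closed subvariety preserved by the $\xi_a$. Indeed, extend $\zeta_e$ in a local embedding into some $\C^n$. Along an integral curve, the equations of such a subvariety (for instance those of $\Vc$) satisfy a homogeneous linear differential system. In particular the flow preserves the rank of the bracket.

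For $\rho\geq1$, the continuous function $\zeta_e(\rho)$ is homogeneous of degree $2N-l$. Hence $|\zeta_e(\rho)|\leq c(1+\rho)$ for some constant $c$. As $\rho$ is proper, the flow is complete.

Let $e$ run through a real basis of $F$, and compose the flows. We obtain a homeomorphism $X^\theta\times F\to\Vc$ over $F$, which restricts to diffeomorphisms $(X^\theta)^{(d)}\times F\to\Vc^{(d)}$. By the first paragraph, it is an equivalence on each fiber.
\end{proof}

We can now state the Jordan decomposition.

\begin{teo}\label{jordan}
If $(\theta,\lambda)$ and $(\theta',\lambda')$ have the same type, the symplectic varieties $X^\theta_\lambda$ and $X^{\theta'}_{\lambda'}$ are equivalent. In particular, for $\lambda\in F^\circ$ and rational $\theta\in F^\circ$, the Poisson deformation $X_\lambda$ is equivalent to the partial resolution $X^\theta$.
\end{teo}

\begin{proof}
Let $F$ be the common type, and fix $\lambda_1\in F^\circ$. Take a rational $\theta_1\in F^\circ$ close to $\theta$. By Lemma~\ref{near}, $X^\theta_\lambda=X^{\theta_1}_\lambda$ and $X^{\theta_1}_{\lambda_1}=X_{\lambda_1}$. By Proposition~\ref{trivial}, $X^\theta_\lambda$ is therefore equivalent to $X_{\lambda_1}$. The same holds for $X^{\theta'}_{\lambda'}$.
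\end{proof}

\begin{cor}\label{allpartial}
Up to equivalence, the fibers of the universal Poisson deformation of $X$ are exactly the normal varieties admitting a projective birational crepant morphism to $X$.
\end{cor}

\begin{proof}
Let $X'\to X$ be such a morphism. By (D2) we are free to choose $Y$, and we take a $\Q$-factorial terminalization of $X'$. It is enough to show that $X'$ is some $X^\theta$. Choose $\theta\in\Lambda$ such that $L_\theta|_Y$ is the pullback of an ample bundle of $X'$. By Kawamata--Viehweg vanishing, $H^i(Y,L_{k\theta})=0$ for $i>0$ and $k\geq0$. The base change argument of Lemma~\ref{contraction}, with the graded Nakayama lemma, gives $R_{k\theta}\otimes_{\C[\Pf]}\C_0=H^0(Y,L_{k\theta})$. Hence $X^\theta=X'$.
\end{proof}

\begin{rem}
For the nilpotent cone of $\g$, the variety $X^\theta$ is $G\times^P(\mathcal N_L+\mathfrak u)$. Here $P$ is a parabolic subgroup with Levi factor $L$ and nilradical $\mathfrak u$, and $\mathcal N_L$ is the nilpotent cone of $L$. Its leaves are indexed by the nilpotent orbits of $L$. So Theorem~\ref{jordan} generalizes the description of the adjoint orbits having a given semisimple part.
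\end{rem}

\section{Case of a sheet}\label{sec:sheet}

Let $F$ be a flat, $\theta$ a rational point of $F^\circ$, and $\Vc=\Xc^\theta_F$. By Proposition~\ref{trivial}, a connected component $\Lc$ of $\Vc^{(d)}$ is a smooth variety, and each of its fibers $\Lc_\lambda$, for $\lambda\in F$, is exactly one leaf. By Lemma~\ref{near}, the open subsets $J=\Lc_{F^\circ}$ are the Jordan classes of rank $2d$ over $F$. So we have a bijection
\begin{equation}\label{bij}
\{\mbox{Jordan classes over }F\}\longleftrightarrow\{\mbox{leaves of }X^\theta\},\qquad J\longmapsto\Lc_0 .
\end{equation}
The Jordan classes thus form a finite partition of $\Xc$ into smooth $\Gm$-stable varieties. For $J$ of rank $2d$, we put
$$J^+:=\overline J\cap\Xc^{(d)}.$$
This is an open subset of $\overline J$. The sheets are the maximal ones among the sets $J^+$.

\subsection{A flat family over $F$}

\begin{prop}\label{family}
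Let $J$ be a Jordan class of rank $2d$ over $F$, and $\nu:Z\to\overline J$ the normalization of its closure.
\begin{enumerate}
\item For each $\lambda\in F$, the set $\overline J\cap X_\lambda$ is the closure of a leaf $O_\lambda$ of dimension $2d$. Hence $J^+=\bigcup_{\lambda\in F}O_\lambda$.
\item The morphism $Z\to F$ is flat, and its schematic fibers are symplectic varieties. The fiber $Z_0$ is conical.
\item The finite morphism $Z_\lambda\to\overline{O_\lambda}$ is \'etale over $O_\lambda$. For $\lambda\in F^\circ$, it is the normalization.
\item The normalization $\nu^{-1}(J^+)$ of $J^+$ is smooth over $F$ and unramified over $J^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lc$ correspond to $J$, and let $\widetilde\Lc$ be the normalization of its closure $\overline\Lc$ in $\Vc$. The variety $\overline\Lc$ is an irreducible component of the locus of rank at most $2d$. So the fields of Proposition~\ref{lift} preserve it, and lift to $\widetilde\Lc$. By Lemma~\ref{product}, $\widetilde\Lc$ is flat over $F$, with normal fibers of pure dimension $2d$. By Proposition~\ref{trivial}, the fiber of $\overline\Lc$ over $\lambda$ is the closure of $\Lc_\lambda$. As $\Lc$ is smooth, $\widetilde\Lc_\lambda$ is the normalization of this closure. By Kaledin's theorem, it is a symplectic variety.

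The morphism $\overline\Lc\to\overline J$ is projective and birational. So $\overline J\cap X_\lambda$ is the image of $\widetilde\Lc_\lambda$; it is irreducible and nonempty. Being a fiber of $\overline J\to F$, it has dimension at least $\dim J-\dim F=2d$. Thus its dimension is $2d$, and $\widetilde\Lc_\lambda$ is generically finite over it. It is a Poisson subvariety of $X_\lambda$, and this proves (1).

Lemma~\ref{contraction} now applies to $\widetilde\Lc\to Z$. The graded domain $\C[Z_0]$ is finite over $\C[X]$, so it is positively graded. This proves (2).

The Hamiltonian vector fields of $\Xc$ lift to $Z$, and are tangent to $Z_\lambda$. They span the tangent spaces of $O_\lambda$. By Lemma~\ref{product}, the reduced scheme $Z_\lambda$ is, over $O_\lambda$, locally the product of $O_\lambda$ and a finite scheme. So it is \'etale there. If $\lambda\in F^\circ$, then $O_\lambda$ lies in the smooth open subset $J$ of $\overline J$, and (3) follows.

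The morphism $\nu^{-1}(J^+)\to F$ is flat with smooth fibers. The morphism $\nu$ is unramified on each of these fibers. This gives (4).
\end{proof}

\subsection{Induction}

Let $F\subseteq F'$ be flats, and let $\theta\in F^\circ$ and $\theta'\in F'^\circ$ be rational, with $\theta'$ close to $\theta$. Let $J'$ be a Jordan class of rank $2d$ over $F'$, and $\Lc'\subseteq\Xc^{\theta'}_{F'}$ the corresponding family of leaves. For $\lambda\in F'$, the image of $\overline{\Lc'_\lambda}$ in $X^\theta_\lambda$ is a closed irreducible Poisson subvariety. It has dimension $2d$, since its image in $X_\lambda$ does. So it is the closure of a leaf of dimension $2d$.

For $\lambda=0$, we say that this leaf of $X^\theta$ is \textit{induced} from the leaf $\Lc'_0$ of $X^{\theta'}$. A leaf of $X^\theta$ is \textit{rigid} if it is not induced from any flat $F'\supsetneq F$.

\begin{prop}\label{induction}
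The set $J'^+\cap\mu^{-1}(F^\circ)$ is a single Jordan class. Under the bijection (\ref{bij}), it corresponds to the leaf induced from $\Lc'_0$.
\end{prop}

\begin{proof}
Let $D$ be the image of $\overline{\Lc'}$ in $\Xc^\theta$. For each $\lambda\in F$, we have just seen that the set $D_\lambda$ equals $\overline{\Lc_\lambda}$, for one of the finitely many components $\Lc$ of $\Vc^{(d)}$. Some $\Lc$ occurs for a Zariski dense set of $\lambda$. As $\Lc\to F$ is open, this $\Lc$ is contained in $D$. Then $D_\lambda=\overline{\Lc_\lambda}$ for all $\lambda\in F$, both sides being irreducible of dimension $2d$. For $\lambda=0$, this says that $\Lc_0$ is the induced leaf. Over $F^\circ$, it says that $J'^+\cap\mu^{-1}(F^\circ)=\Lc_{F^\circ}$.
\end{proof}

Read on Jordan classes, induction is therefore independent of $\theta$ and $\theta'$, and transitive.

\subsection{A construction of the geometric quotient}

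\begin{prop}\label{quot}
For every Jordan class $J$ over $F$, the morphism $\mu:J^+\to F$ is a geometric quotient.
\end{prop}

\begin{proof}
By Proposition~\ref{family}, its fibers are the leaves, and the normalization $\widetilde S$ of $J^+$ is smooth and surjective over $F$. So $\mu$ is open. Consider a regular function, constant on leaves, on the preimage of an open subset of $F$. Its two pullbacks to the reduced scheme $\widetilde S\times_F\widetilde S$ agree. By faithfully flat descent, it comes from that open subset.
\end{proof}

If $S$ is a sheet, we write $F_S$ for its flat and $O_\lambda(S)$ for its leaves. A closed union of leaves of $S$ is the preimage of a closed subset of $F_S$. A nonempty closed cone contains $0$, so we get:

\begin{cor}\label{central}
A nonempty closed $\Gm$-stable union of leaves of a sheet $S$ contains $O_0(S)$.
\end{cor}

Sheets may meet, and to descend to $\Xc/W$ we must treat their unions. Katsylo divides a Slodowy slice by the component group of a centralizer. We follow this plan with an analytic slice and a monodromy group.

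\begin{prop}\label{union}
Any union $\Sigma$ of sheets of rank $2d$ has a geometric quotient $Q$. It is affine and finite over $\Pf$, and its normalization is the disjoint union of the $F_S$, for the sheets $S$ of $\Sigma$.
\end{prop}

\begin{proof}
By Corollary~\ref{central}, two sheets which meet have the same leaf over $0$. So we may assume that all the sheets of $\Sigma$ contain one leaf $O_0$ of $X$.

Let $\nu:\widetilde\Sigma=\coprod\widetilde S\to\Sigma$ be the normalization, and $Q'=\coprod F_S$. The morphism $\widetilde\Sigma\to Q'$ is smooth and surjective. Let $A$ be the ring of regular functions on $\Sigma$ which are constant on leaves. By Proposition~\ref{quot}, it is a $\C[\Pf]$-subalgebra of $\C[Q']$. So $Q=\Spec A$ is finite over $\Pf$, and $Q'\to Q$ is finite and surjective. The main point is to prove that \textit{$A$ separates the leaves}.

Fix $x\in O_0$. Choose functions $g_1,\dots,g_{2d}$ vanishing at $x$ such that the matrix $(\{g_i,g_j\})$ is invertible at $x$. Lemma~\ref{product}, applied to suitable combinations of the $H_{g_i}$, identifies a neighborhood of $x$ in $\Sigma$ with a product $\Delta\times E$. Here $\Delta$ is a ball of $\C^{2d}$, and each $\Delta\times\{e\}$ is open in a leaf. The normalization of the germ $(E,x)$ has one component for each $y\in\nu^{-1}(x)$. Put $F_y=F_S$ if $y\in\widetilde S$. Since $\widetilde\Sigma\to Q'$ is smooth of relative dimension $2d$, the map $\mu$ identifies this component with $(F_y,0)$. We get maps $e_y:(F_y,0)\to(E,x)$, and an inclusion of rings of holomorphic germs
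$$B:=\Oc^{\rm an}_{E,x}\subseteq\prod_{y\in\nu^{-1}(x)}\Oc^{\rm an}_{F_y,0}.$$
A family $(b_y)$ lies in $B$ if and only if the functions $b_y\circ\mu$ descend to a holomorphic germ on $(\Sigma,x)$. This description has two consequences.

First, by the product structure, $B$ is locally constant as $x$ moves in $O_0$. So it is stable under the monodromy group $\Gamma$ of the finite \'etale covering $\nu^{-1}(O_0)\to O_0$, acting by permutation of the factors. The fibers $Z_0$ of Proposition~\ref{family} are irreducible, so the orbits of $\Gamma$ are the sets $\nu^{-1}(x)\cap\widetilde S$.

Second, $B$ is stable under the Euler vector field. It is also closed in the product for the adic topology, as a submodule of a finite $\Oc^{\rm an}_{\Pf,0}$-module. Hence it contains the homogeneous components of its elements.

Now consider two distinct leaves of $\Sigma$. If $\mu$ does not separate them, they are $O_\lambda(S)$ and $O_\lambda(S')$ for some $\lambda$. By homogeneity, $O_{t\lambda}(S)\neq O_{t\lambda}(S')$ for all $t\neq0$. So the arcs $e_y(t\lambda)$ and $e_{y'}(t\lambda)$ are distinct, for all $y\in\widetilde S$ and $y'\in\widetilde S'$ over $x$. A general $b\in B$ has different restrictions to the two arcs of each such pair. Then some coefficient of the polynomial $\prod_{\gamma\in\Gamma}(\tau-\gamma b)$ in $\tau$ has different restrictions to them too, and so does one of its homogeneous components $c$. This $c\in B$ is homogeneous and $\Gamma$-invariant. It is thus a polynomial function on $Q'$, and it takes different values at $\lambda\in F_S$ and at $\lambda\in F_{S'}$.

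View $c$ as a function on $\widetilde\Sigma$. The set where it does not descend to $\Sigma$ is defined by the sheaf of ideals $\{g\mid gc\in\Oc_\Sigma\}$. This ideal is stable under $\Gm$, and under the Hamiltonian fields because they kill $c$. Its zero set misses $x$, since $c\in B$ and the analytic local ring is faithfully flat over the algebraic one. By Corollary~\ref{central}, the zero set is empty. So $c\in A$, and $A$ separates the leaves.

The morphism $q:\Sigma\to Q$ is surjective, and we now know that its fibers are the leaves. If $V$ is open in $\Sigma$, the preimage of $q(V)$ in $Q'$ is the image of $\nu^{-1}(V)$, which is open. As $Q'\to Q$ is closed and surjective, $q(V)$ is open. For $a\in A$, a regular function on $\{a\neq0\}$ which is constant on leaves extends to an element of $A$ after multiplication by a power of $a$. So $q$ is a geometric quotient. Finally, $Q'\to Q$ is finite and injective on a dense open subset, so it is the normalization.
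\end{proof}

\subsection{Conclusion}

\begin{teo}\label{main}
Let $X$ be a conical symplectic variety. For each flat $F$, choose a rational point $\theta_F\in F^\circ$.
\begin{enumerate}
\item The sheets of $\Xc$ are in bijection with the pairs consisting of a flat $F$ and a rigid leaf of $X^{\theta_F}$.
\item The sheet $S$ attached to such a pair has image $F$, and contains exactly one leaf of $X_\lambda$ for each $\lambda\in F$. Its leaf in $X$ is induced from the rigid leaf. The vector space $F$ is the geometric quotient of $S$.
\item The normalization of $S$ is smooth over $F$, and unramified over $S$. The normalization of $\overline S$ has rational Gorenstein singularities, and is a flat family of symplectic varieties over $F$.
\item The sheets of $\Xc/W$ correspond to the $W$-orbits of sheets of $\Xc$. The image of $S$ has an affine geometric quotient. The normalization of this quotient is $F/W_S$, where $W_S$ is the stabilizer of $S$.
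\end{enumerate}
\end{teo}

\begin{proof}
The set $J^+$ is a sheet if and only if $J$ lies in no $J'^+$ with $J'\neq J$. By Proposition~\ref{induction}, this means that the leaf attached to $J$ by (\ref{bij}) is rigid. This proves (1). Assertions (2) and (3) follow from Propositions~\ref{family}, \ref{induction} and \ref{quot}. We also use that a flat family over a smooth base has rational Gorenstein singularities when its fibers do (\cite{E}).

By (D2), the finite morphism $\Xc\to\Xc/W$ maps each fiber isomorphically onto a fiber. So $(\Xc/W)^{(d)}=\Xc^{(d)}/W$, and the sheets of $\Xc/W$ are the varieties $(W\cdot S)/W$. Let $Q$ be the geometric quotient of $W\cdot S$ given by Proposition~\ref{union}. Then $Q/W$ is a geometric quotient of $(W\cdot S)/W$, and its normalization is $F/W_S$.
\end{proof}

Every leaf lies in a Jordan class, so these results also say something about a single leaf.

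\begin{cor}
Let $O$ be a leaf of some $X_\lambda$. The normalization of $\overline O$ is a fiber of a graded Poisson deformation of a conical symplectic variety, which is finite over the closure of a leaf of $X$. The fundamental group of $O$ is finite.
\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{family}, for the Jordan class containing $O$. We keep the notation of its proof. By Proposition~\ref{trivial}, $\pi_1(O)=\pi_1(\Lc_0)$. The complement of $\Lc_0$ in $\widetilde\Lc_0$ has codimension at least $2$, and $\widetilde\Lc_0\to Z_0$ is projective and birational. So some dense open subset of $\Lc_0$ is isomorphic to an open subset of $Z_0^{\rm reg}$ whose complement has codimension at least $2$. Hence $\pi_1(\Lc_0)$ is a quotient of $\pi_1(Z_0^{\rm reg})$. As $Z_0$ is conical, this last group is the regional fundamental group of a klt singularity. It is finite by Braun's theorem (\cite{Bra}).
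\end{proof}

The closures themselves form a flat family under a condition on the central leaf alone.

\begin{cor}\label{embedded}
In the notation of Proposition~\ref{family}, suppose that $\overline{O_0}$ is normal and that $Z_0\to\overline{O_0}$ has degree one. Then the closures $\overline{O_\lambda}$ are normal, they are the schematic fibers of the flat morphism $\overline J\to F$, and $J^+$ is smooth.
\end{cor}

\begin{proof}
The hypothesis says that $\C[X]\to\C[Z_0]$ is surjective. By the graded Nakayama lemma, so is $\C[\Xc]\to\C[Z]$. Hence $Z=\overline J$.
\end{proof}

\begin{rem}
The hypothesis of Corollary~\ref{embedded} always holds for the nilpotent cone of $\mathfrak{sl}(n)$: orbit closures are normal (\cite{KP}), and centralizers in $\operatorname{GL}(n)$ are connected. We recover the pullback to $F$ of the flat family of \cite{JR}. In general one must normalize, and the central fiber is a covering. This is already so in $\mathfrak{sp}(4)$, where the covering has degree $2$ for one of the two subregular sheets.
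\end{rem}

\begin{rem}
Katsylo asked whether the quotient of a sheet of $\g$ is normal. Over $\Pf$, Theorem~\ref{main} answers the analogous question for all conical symplectic varieties. Over $\Pf/W$, it constructs the quotient and determines its normalization, but it does not decide whether the quotient is normal.
\end{rem}

\begin{thebibliography}{BCHM}

\bibitem[Be]{Be} A. Beauville\\
{\sl Symplectic singularities,} Invent. Math. \textbf{139}, p 541-549, 2000.

\bibitem[Bel]{Bel} G. Bellamy\\
{\sl Counting resolutions of symplectic quotient singularities,} Compos. Math. \textbf{152}, p 99-114, 2016.

\bibitem[BG]{BG} G. Bellamy and T. Gannon\\
{\sl Crepant partial resolutions of the nilpotent cone via Hamiltonian reduction,} arXiv:2608.25994.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan\\
{\sl Existence of minimal models for varieties of log general type,} J. Amer. Math. Soc. \textbf{23}, p 405-468, 2010.

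\bibitem[Bo]{Bo} W. Borho\\
{\sl \"Uber Schichten halbeinfacher Lie-Algebren,} Invent. Math. \textbf{65}, p 283-317, 1981.

\bibitem[BK]{BK} W. Borho and H. Kraft\\
{\sl \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen,} Comment. Math. Helv. \textbf{54}, p 61-104, 1979.

\bibitem[Bra]{Bra} L. Braun\\
{\sl The local fundamental group of a Kawamata log terminal singularity is finite,} Invent. Math. \textbf{226}, p 845-896, 2021.

\bibitem[Bro]{Bro} A. Broer\\
{\sl Decomposition varieties in semisimple Lie algebras,} Canad. J. Math. \textbf{50}, p 929-971, 1998.

\bibitem[E]{E} R. Elkik\\
{\sl Singularit\'es rationnelles et d\'eformations,} Invent. Math. \textbf{47}, p 139-147, 1978.

\bibitem[Fi]{Fi} G. Fischer\\
{\sl Complex analytic geometry,} Lecture Notes in Math. 538, Springer Verlag, 1976.

\bibitem[Fl]{Fl} H. Flenner\\
{\sl Extendability of differential forms on non-isolated singularities,} Invent. Math. \textbf{94}, p 317-326, 1988.

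\bibitem[G]{G} A. Grothendieck\\
{\sl Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2),} North-Holland, 1968.

\bibitem[HK]{HK} Y. Hu and S. Keel\\
{\sl Mori dream spaces and GIT,} Michigan Math. J. \textbf{48}, p 331-348, 2000.

\bibitem[JR]{JR} S. Jansou and N. Ressayre\\
{\sl Invariant deformations of orbit closures in $\mathfrak{sl}(n)$,} arXiv:0706.3828.

\bibitem[K1]{K1} D. Kaledin\\
{\sl Symplectic singularities from the Poisson point of view,} J. Reine Angew. Math. \textbf{600}, p 135-156, 2006.

\bibitem[K2]{K2} D. Kaledin\\
{\sl On the coordinate ring of a projective Poisson scheme,} Math. Res. Lett. \textbf{13}, p 99-107, 2006.

\bibitem[Kat]{Kat} P.I. Katsylo\\
{\sl Sections of sheets in a reductive algebraic Lie algebra,} Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46}, p 477-486, 1982.

\bibitem[KP]{KP} H. Kraft and C. Procesi\\
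{\sl Closures of conjugacy classes of matrices are normal,} Invent. Math. \textbf{53}, p 227-247, 1979.

\bibitem[LNS]{LNS} M. Lehn, Y. Namikawa and C. Sorger\\
{\sl Slodowy slices and universal Poisson deformations,} Compos. Math. \textbf{148}, p 121-144, 2012.

\bibitem[Lo]{Lo} I. Losev\\
{\sl Deformations of symplectic singularities and orbit method for semisimple Lie algebras,} Selecta Math. \textbf{28}, 2022; arXiv:1605.00592.

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown and D. Matvieievskyi\\
{\sl Unipotent ideals and Harish-Chandra bimodules,} arXiv:2108.03453.

\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein\\
{\sl Induced unipotent classes,} J. London Math. Soc. \textbf{19}, p 41-52, 1979.

\bibitem[Mal]{Mal} A. San Miguel Malaney\\
{\sl Partial resolutions of affine symplectic singularities,} arXiv:2311.13593.

\bibitem[Mar]{Mar} M. Martino\\
{\sl The associated variety of a Poisson prime ideal,} J. London Math. Soc. \textbf{72}, p 110-120, 2005.

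\bibitem[N1]{N1} Y. Namikawa\\
{\sl Extension of 2-forms and symplectic varieties,} J. Reine Angew. Math. \textbf{539}, p 123-147, 2001.

\bibitem[N2]{N2} Y. Namikawa\\
{\sl Flops and Poisson deformations of symplectic varieties,} Publ. Res. Inst. Math. Sci. \textbf{44}, p 259-314, 2008.

\bibitem[N3]{N3} Y. Namikawa\\
{\sl Poisson deformations of affine symplectic varieties,} Duke Math. J. \textbf{156}, p 51-85, 2011; {\sl II,} Kyoto J. Math. \textbf{50}, p 727-752, 2010.

\bibitem[N4]{N4} Y. Namikawa\\
{\sl Poisson deformations and birational geometry,} J. Math. Sci. Univ. Tokyo \textbf{22}, p 339-359, 2015.

\bibitem[Se]{Se} A. Seidenberg\\
{\sl Derivations and integral closure,} Pacific J. Math. \textbf{16}, p 167-173, 1966; {\sl Differential ideals in rings of finitely generated type,} Amer. J. Math. \textbf{89}, p 22-42, 1967.

\bibitem[Sl]{Sl} P. Slodowy\\
{\sl Four lectures on simple groups and singularities,} Comm. Math. Inst. Rijksuniv. Utrecht 11, 1980.

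\bibitem[Wu]{Wu} Y. Wu\\
{\sl Namikawa-Weyl groups of affinizations of smooth Nakajima quiver varieties,} arXiv:2104.08367.

\bibitem[XZ]{XZ} C. Xu, Z. Zhuang and H. Guenancia\\
{\sl Stable degeneration, non-degenerate forms, and Kaledin's conjecture,} arXiv:2606.02401.

\end{thebibliography}
\end{document}
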